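# Proof of multi-speed prethermalization in large-spin XX models with power-law interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spin-wave theory predicts that the $d$-dimensional XX model with $1/r^\alpha$ couplings, $d<\alpha<d+2$, relaxes after a quench on a broad range of time scales, set by the dispersion $\omega\sim k^z$ with $z=(\alpha-d)/2$. We prove this scenario for the interacting Hamiltonian at large spin $s$. At times $t\ge1$, the reduced state of any region $A$ lies within $C|A|\,t^{5+d/z}/s$ of the spin-wave state in trace norm, with $C$ independent of the system size. Spin-wave theory therefore holds in the thermodynamic limit for times polynomial in $s$. Inside this window we derive exact scaling functions for the superballistic magnetization fluctuations, the finite-$k$ structure factor and the entanglement entropy, for general region shapes in every dimension. The entropy formula proves a conjecture of Frérot, Naldesi and Roscilde in one dimension and corrects it for cubes in higher dimensions. It also shows that entanglement initially grows linearly, although the group velocity diverges.

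*Introduction.* The growth of correlations and entanglement after a quench is commonly explained by pairs of quasiparticles that fly apart at their group velocities [2]. With power-law interactions these velocities can be unbounded. Frérot, Naldesi and Roscilde [1] studied the consequences for the XX model using linear spin-wave (LSW) theory, supported by numerics in $d=1$. For a region of size $l$, they found that uniform fluctuations relax in a time $l^z\ll l$, while finite-$k$ fluctuations need a time proportional to $l$. They also conjectured a mode decomposition of the entanglement entropy and reported sublinear growth at short times. Later work distinguished the superballistic correlation maxima from a slower correlation edge [3], and used this quench to extract the dispersion relation [4,5].

These predictions neglect the interactions between spin waves. Justifying this is difficult because the quench creates a finite density of excitations, and because the scenario concerns arbitrarily long times. Rigorous results on the classical and mean-field limits reach the thermodynamic limit at fixed time [6,7]. Results on the Bogoliubov approximation, the bosonic counterpart of LSW theory, require a volume small compared with a power of the density [8], a cloud that disperses [9], or a box of fixed size [10]. General locality bounds are too weak to help: for $\alpha<2d$, information can cross a distance $r$ in a time polylogarithmic in $r$ [11].

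Here we prove an error bound for LSW theory that is uniform in the volume and grows only as a power of time. To our knowledge it is the first such bound. We then solve the resulting Gaussian problem exactly in the scaling limit. Our statements about the interacting model are asymptotic in $s$ and give no useful numbers at $s=1/2$. Our statements about LSW theory itself hold for every $s$. All proofs are in the Supplementary Material (SM).

*Model and methods.* We place spins of length $s$ on a $d$-dimensional torus of side $L\ge2$ with $N=L^d$ sites, and write $|i-j|$ for the shortest Euclidean distance. Throughout, $d<\alpha<d+2$ and $z=(\alpha-d)/2\in(0,1)$. In the time units of Ref. [1], the Hamiltonian is

$$
H=-\frac1{2s}\sum_{i\ne j}K_{ij}\,(S_i^xS_j^x+S_i^yS_j^y),\qquad K_{ij}=\frac{|i-j|^{-\alpha}}{\gamma_0},\tag{1}
$$

where $K_{ii}=0$ and $\gamma_0$ is fixed by $\sum_jK_{ij}=1$. The state $\Psi(t)=e^{-iHt}\Psi(0)$ starts fully polarized along $x$. We set

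$$
n_i=s-S_i^x,\qquad Y_i=S_i^y/\sqrt s,\qquad Z_i=S_i^z/\sqrt s .
$$

The Holstein–Primakoff map identifies the eigenstates of $n_i$ with the lowest $2s+1$ levels of an oscillator with quadratures $q_i,p_i$. LSW theory replaces $\Psi(t)$ by the Gaussian state $G(t)=e^{-iH_2t}|0\rangle$, where

$$
H_2=\tfrac12\,p\cdot p+\tfrac12\,q\cdot\omega^2q,\qquad \omega=\sqrt{1-K}.\tag{2}
$$

We keep the $k=0$ mode. In infinite volume the symbol of $\omega$ behaves as $\omega_k\simeq c|k|^z$ at small $k$ [12], and $v_k=\nabla\omega_k$ is the group velocity.

Let $\rho_A$ and $\sigma_A$ be the reduced states of $\Psi(t)$ and $G(t)$ on a set $A$ of sites. Their von Neumann entropies are $E_A$ and $E_A^{\rm LSW}$.

*Spin-wave theory at long times.* The following estimate underlies all our results.

**Theorem 1.** There is a constant $C$, depending only on $d$ and $\alpha$, with the following property. Let $T\ge1$ and $\delta=T^{4+d/z}/s\le1$. For every $L$, every $|t|\le T$, all sites $i,j$ and every set $A$,

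$$
\big|\langle Z_iZ_j\rangle_{\Psi(t)}-\langle p_ip_j\rangle_{G(t)}\big|\le C\delta,\tag{3}
$$

$$
\|\rho_A-\sigma_A\|_1\le C|A|\,T\delta,\tag{4}
$$

$$
|E_A-E_A^{\rm LSW}|\le C|A|^2\,T\delta\,\log(2+s).\tag{5}
$$

For dipolar interactions in $d=2$, the right-hand side of Eq. (4) is $C|A|T^9/s$. The theorem also covers $d=1$, $2\le\alpha<3$, where the self-consistency criterion of Ref. [1] fails at infinite time.

The proof uses the fact that energy needs a time of order $T$ to spread over a distance $T^{1/z}$. This limits the deviation that can accumulate on one spin to a power of $T$. The nonlinear terms in the equations of motion then stay small, so $\Psi(t)$ is almost annihilated by the operators that annihilate $G(t)$. An interpolation argument converts this property into Eq. (4).

We do not expect the exponents to be optimal, but a power of $s$ is the longest window that can hold uniformly in $L$. Indeed, the zero mode gives $\langle q_j^2\rangle_G\ge t^2/2N$, whereas $\langle q_j^2\rangle\le4s+1$ in every spin state. The single-site states therefore become orthogonal when $t\gg\sqrt{Ns}$.

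Theorem 1 allows regions and times to diverge together with $s$. Let $D\subset\mathbb R^d$ be a bounded set of unit volume whose boundary has measure zero, and put

$$
A=\mathbb Z^d\cap lD,\qquad \chi_D(x)=|D\cap(D+x)| .
$$

By the *scaling limit* we mean $L\to\infty$, along any subsequence, followed by

$$
l,s\to\infty,\qquad l^{\,d+5+d/z}\,(\log s)/s\to0.\tag{6}
$$

Theorems 2–4 below concern the interacting state $\Psi(t)$ in this limit, at fixed $\tau>0$. They also hold for the LSW state, with $S^z_i$ replaced by $\sqrt s\,p_i$, as $l\to\infty$ with no condition on $s$.

*Curved light cones.* Write $S_A^z=\sum_{i\in A}S_i^z$. Its mean vanishes, by symmetry under a $\pi$ rotation about $x$. Let $A'=\mathbb Z^d\cap lD'$ be a second region of the same kind.

**Theorem 2.** For $t=\tau l^z$,

$$
\frac{\langle S_A^zS_{A'}^z\rangle}{s\,l^d}\longrightarrow\frac12\int\frac{d^d\xi}{(2\pi)^d}\;\overline{\hat1_D(\xi)}\,\hat1_{D'}(\xi)\,\cos^2(c\tau|\xi|^z).\tag{7}
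$$

For $D'=D$, the limit equals $1/2$ at $\tau=0$, is smaller for every $\tau>0$, and tends to $1/4$ as $\tau\to\infty$. The total magnetization is conserved, so the variance lost by $A$ becomes a covariance between $A$ and its complement. This covariance is of order $l^d$ already at $t\sim l^z$, when a front of finite speed would have crossed only a vanishing fraction of $A$. Equation (7) thus establishes the superballistic scale $r\sim t^{1/z}$ for the interacting model.

*Relaxation of finite-$k$ fluctuations.* The subsystem structure factor is

$$
S_A^{zz}(k,t)=|A|^{-1}\sum_{i,j\in A}e^{ik\cdot(i-j)}\langle S_i^zS_j^z\rangle .
$$

**Theorem 3.** For fixed $k\ne0$ in the Brillouin zone and $t=\tau l$,

$$
\frac{S_A^{zz}(k,t)}s=\frac{1+\omega_k^2}4+\frac{1-\omega_k^2}4\cos(2\omega_kt)\,\chi_D(2\tau v_k)+o(1).\tag{8}
$$

The envelope is the overlap of the region with a copy of itself displaced by $2v_kt$. For a cube,

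$$
\chi_D(2\tau v_k)=\prod_{a=1}^d\big(1-2\tau|v_{k,a}|\big)_+ .\tag{9}
$$

This replaces the approximate product of sinc functions in Eq. (5) of Ref. [1]. The exact envelope vanishes from $t=l/(2\max_a|v_{k,a}|)$ onward. This explains why the revivals of the sinc formula were absent from the numerical data of Ref. [1].

*Entanglement growth.* In LSW theory the mode $k$ has occupation $\bar n_k$ and entropy $s_{\rm eq}(k)$, given by

$$
\bar n_k=\frac{(1-\omega_k)^2}{4\omega_k},\qquad s_{\rm eq}(k)=g(\bar n_k),\qquad g(x)=(1+x)\log(1+x)-x\log x .
$$

We write $\int_k$ for the normalized integral over the Brillouin zone.

**Theorem 4.** For $t=\tau l$,

$$
\frac{E_A(t)}{l^d}\longrightarrow\mathcal E(\tau)=\int_k s_{\rm eq}(k)\,\big[1-\chi_D(2\tau v_k)\big].\tag{10}
$$

Equation (10) counts the quasiparticle pairs with exactly one member in $A$. This counting rule is due to Calabrese and Cardy [2]. It has been derived or tested for free fermions [13,14] and checked numerically for Gaussian bosons [15]. Theorem 4 proves it for an interacting spin model in the limit (6), with both $\bar n_k$ and $v_k$ divergent at $k=0$. It has three consequences.

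First, the same function $\chi_D$ appears in Eqs. (8) and (10). The frequencies and envelopes of the structure factor therefore determine the entropy.

Second, the conjecture in Eq. (6) of Ref. [1] has $\min(1,2\tau\max_a|v_{k,a}|)$ in place of $1-\chi_D$. It is exact for an interval in $d=1$. Its slab version, which uses the normal velocity, follows from Eq. (10) for boxes of diverging aspect ratio. For a cube in $d\ge2$ it is strictly too small at every $\tau>0$, because pairs can leave through any face.

Third, for a cube or an interval,

$$
\lim_{\tau\to0}\frac{\mathcal E(\tau)}\tau=\Gamma_E=2\sum_{a=1}^d\int_ks_{\rm eq}(k)\,|v_{k,a}|,\qquad 0<\Gamma_E<\infty .\tag{11}
$$

The sublinear law $E_A\sim t^x$ with $x<1$, reported in Ref. [1], therefore does not describe large regions on the ballistic scale. Some modes do saturate at arbitrarily small $\tau$, but they produce only a correction. In $d=1$,

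$$
\mathcal E(\tau)=\Gamma_E\,\tau-\frac{1+o(1)}\pi\,(2cz\tau)^{1/(1-z)}\log\frac1\tau .\tag{12}
$$

For small $z$ this correction is almost linear in $\tau$, so it can imitate a sublinear law over a wide range.

*Conclusions and outlook.* At large spin, multi-speed prethermalization is a property of the interacting XX Hamiltonian in the thermodynamic limit. It holds for times polynomial in $s$, with the scaling functions (7), (8) and (10). The optimal time window remains open. So does the case $s=1/2$, where our expansion has no small parameter.

---

# SUPPLEMENTARY MATERIAL

In Appendices A–C, constants $C$ depend only on $d$ and $\alpha$. A dot denotes $i[H,\cdot\,]$, and $(KX)_i=\sum_jK_{ij}X_j$. We take $0\le t\le T$; negative times are treated identically.

## Appendix A: Bound on the local spin deviation

### 1. Equations of motion

Put $u_i=(S_i^x,S_i^y)/\sqrt s$ and $B_i=(Ku)_i/\sqrt s$. Both components of $B_i$ have norm at most one and commute with spin $i$. The exact precession equations give

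$$
\dot u_i=Z_i\,(-B_i^y,B_i^x),\qquad \dot n_i=Z_i(KY)_i,\tag{A1}
$$

$$
\dot Y=Z+F^Y,\qquad \dot Z=-\omega^2Y+F^Z,\tag{A2}
$$

where

$$
F_i^Y=-\frac1sZ_i(Kn)_i,\qquad F_i^Z=\frac1s\sum_jK_{ij}(Y_in_j-n_iY_j).
$$

Since the spin length is fixed,

$$
|u_i|^2+Z_i^2=s+1,\qquad Y_i^2+Z_i^2=1+2n_i-n_i^2/s\le1+2n_i.\tag{A3}
$$

### 2. Moment bound

The argument adapts the local-energy method for classical infinite systems [16]. Slowly varying weights are also used for lattice bosons [17].

**Lemma 1.** For all $s$ and $L$, all $T\ge1$ and $|t|\le T$, the state $\Psi(t)$ satisfies

$$
\langle n_i+1\rangle\le CT^2,\qquad \langle(n_i+1)^3\rangle\le CT^{6+2d/z}.
$$

*Proof. Step 1: weights.* Let

$$
\ell=T^{1/z},\qquad w_i=(1+|i|/\ell)^{-\alpha},\qquad V=\sum_iw_i .
$$

Both $V$ and $\sum_iw_i^3$ are comparable to $\min(\ell,L)^d$. We claim that

$$
(Kw)_i\le Cw_i,\qquad \sum_jK_{ij}\frac{(w_i-w_j)^2}{w_i+w_j}\le\frac{Cw_i}{T^2},\qquad \sum_jK_{ij}|w_i-w_j|\le\frac{Cw_i}T.\tag{A4}
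$$

For $|i-j|\le\ell$ we have $|w_i-w_j|\le Cw_i|i-j|/\ell$. Since $\alpha<d+2$, these sites contribute at most $C\ell^{d-\alpha}w_i$ to the second sum.

For $|i-j|>\ell$ we have $K_{ij}\le C\ell^{-\alpha}w_{i-j}$. Moreover $\sum_jw_{i-j}w_j\le CVw_i$, because either $|j|$ or $|i-j|$ is at least $|i|/2$. Hence

$$
\sum_{j:\,|i-j|>\ell}K_{ij}(w_i+w_j)\le C\ell^{d-\alpha}w_i .
$$

As $\ell^{d-\alpha}=T^{-2}$, the first two claims follow. The third follows from them by Cauchy–Schwarz.

*Step 2: weighted energy.* Define the nonnegative operators

$$
H_w=\frac12\sum_iw_iZ_i^2+\frac18\sum_{ij}K_{ij}(w_i+w_j)|u_i-u_j|^2,
$$

$$
M=\sum_iw_i(n_i+1),\qquad Q=H_w+M/T^2 .
$$

For $w\equiv1$, $H_w$ would equal $H$ up to a constant. With anticommutators of vectors summed over their two components,

$$
\dot H_w=\frac12\sum_iw_i\{Z_i,\dot Z_i\}+\frac14\sum_{ij}K_{ij}(w_i+w_j)\{u_i-u_j,\dot u_i\}.
$$

Write $w_i+w_j=2w_i+(w_j-w_i)$. By Eq. (A3), $\{Z_i,\dot Z_i\}+\{u_i,\dot u_i\}=0$. By Eq. (A1), $\{B_i,\dot u_i\}=0$. What remains is

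$$
\dot H_w=\frac14\sum_{ij}K_{ij}(w_j-w_i)\{u_i-u_j,\dot u_i\}.\tag{A5}
$$

Since $|\dot u_i|^2\le2Z_i^2$, Cauchy–Schwarz and Eq. (A4) give, in any state,

$$
|\langle\dot H_w\rangle|\le C\Big(\sum_{ij}K_{ij}(w_i+w_j)\langle|u_i-u_j|^2\rangle\Big)^{1/2}\Big(\sum_i\frac{w_i\langle Z_i^2\rangle}{T^2}\Big)^{1/2}\le\frac CT\langle H_w\rangle .
$$

Likewise, Eqs. (A1), (A3) and (A4) give $|\langle\dot M\rangle|\le C\langle H_w\rangle^{1/2}\langle M\rangle^{1/2}$. Together these yield the operator inequality

$$
\pm\dot Q\le CQ/T.\tag{A6}
$$

*Step 3: double commutators.* Call $Y_i/\sqrt s$, $Z_i/\sqrt s$ and $n_i/s$ *letters*, of degrees 1, 1 and 2. A *word* is $s$ times a product of letters of total degree at least 2. All words below have at most five letters.

Let $n_W$ be the sum of $n_j$ over the sites occurring in a word $W$. A letter has norm at most 2 and changes $n_W$ by at most one. On states with $n_W\le r$, a letter of degree $e$ has norm at most $[(2r+1)/s]^{e/2}$. Use this last bound for letters of total degree 2, and the bound 2 for the others. It follows that $W$ has norm at most $C(r+1)$ on the eigenspace $n_W=r$. Since $W$ changes $n_W$ by at most five, $|\langle W\rangle|\le C\langle n_W+1\rangle$ in any state.

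Say that a combination $X=\sum_Wc_WW$ has *size* $b$ if $\sum_{W\ni j}|c_W|\le bw_j$ for every site $j$. The preceding bound then gives $|\langle X\rangle|\le Cb\langle M\rangle$.

The single-site relations

$$
[Y,Z]=i(1-n/s),\qquad [n,Y]=-iZ,\qquad [n,Z]=iY
$$

show that commuting two letters produces a factor $1/s$ and lowers the degree by at most 2. The commutator of two words is therefore a sum of boundedly many words, with coefficients of modulus one. It vanishes unless the two words share a site. Since $w\le1$, combinations of sizes $b$ and $b'$ have a commutator of size $Cbb'$.

Up to additive constants, $Q$ and $M$ have size $C$. By Eqs. (A1), (A4) and (A5), $\dot Q$ has size $C/T$. Consequently

$$
|\langle[Q,[Q,\dot Q]]\rangle|\le\frac CT\langle M\rangle,\qquad |\langle[M,[M,Q]]\rangle|\le C\langle M\rangle.\tag{A7}
$$

The moduli of the coefficients of $Q$ sum to at most $CV$, and all $n_j$ vanish in $\Psi(0)$. Thus $\langle Q\rangle\le CV$ and $\langle Q^3\rangle\le CV^3$ at $t=0$.

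*Step 4: moments.* Equation (A6) and Grönwall's inequality give $\langle Q\rangle\le CV$ for $t\le T$. Hence $\langle M\rangle\le CT^2V$, which is the first claim by translation invariance.

Next, Eqs. (A6) and (A7) give

$$
\frac d{dt}\langle Q^3\rangle=3\langle Q\dot QQ\rangle+\langle[Q,[Q,\dot Q]]\rangle\le\frac CT\big(\langle Q^3\rangle+T^2V\big),
$$

so that $\langle Q^3\rangle\le C(V^3+T^2V)$.

Put $m=M/T^2$, so that $0\le m\le Q$. Then

$$
\langle m^3\rangle\le\langle mQm\rangle={\rm Re}\langle m^2Q\rangle-\tfrac12\langle[m,[m,Q]]\rangle,
$$

$$
|\langle m^2Q\rangle|\le\langle m^3\rangle^{1/2}\langle QmQ\rangle^{1/2}\le\tfrac12\langle m^3\rangle+\tfrac12\langle Q^3\rangle .
$$

With Eq. (A7), this gives $\langle m^3\rangle\le C(V^3+T^2V)$.

Finally, $M^3\ge\sum_iw_i^3(n_i+1)^3$, because the $n_i$ commute. Translation invariance gives

$$
\langle(n_i+1)^3\rangle\le CT^6(V^2+T^2)\le CT^6\ell^{2d}.\qquad\square
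$$

## Appendix B: Local distance to a Gaussian state

The next lemma is a bosonic version of the Slepian–Stein interpolation used in probability theory. Related bounds, in which either both states are Gaussian or the reference state is pure, are given in Ref. [18]. Here the reference state $\sigma_A$ is mixed and $\rho_A$ is not Gaussian.

**Lemma 2.** Let $G$ be a centered pure Gaussian state of $N$ modes, annihilated by canonical operators $a_1,\dots,a_N$. Write $q_j=q_j^++(q_j^+)^\dagger$ and $p_j=p_j^++(p_j^+)^\dagger$, where $q_j^+$ and $p_j^+$ are linear combinations of the $a_m$. Let $\Psi$ be a normalized Schwartz vector. Then the reduced states of $\Psi$ and $G$ on any set $A$ satisfy

$$
\|\rho_A-\sigma_A\|_1\le2\pi\sum_{j\in A}\Big(\|p_jG\|\,\|q_j^+\Psi\|+\|q_jG\|\,\|p_j^+\Psi\|\Big).
$$

*Proof.* Introduce a primed copy of the system, and let $\Phi=\Psi\otimes G$. Consider

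$$
X=i\sum_j(q_jp_j'-p_jq_j')=\sum_m\big(a_m^\dagger a_m'-a_m'^\dagger a_m\big).
$$

The two expressions agree because the symplectic form is invariant under linear canonical transformations. Comparing their parts linear in the $a_m$ gives the bilinear identity

$$
-\sum_ma_m'^\dagger\,a_m=i\sum_j(p_j'\,q_j^+-q_j'\,p_j^+).\tag{B1}
$$

Let $O$ be a Hermitian operator on $A$ with $\|O\|\le1$, and set $O_\theta=e^{-\theta X}Oe^{\theta X}$. The unitary $e^{\theta X}$ rotates each mode into its own copy. Thus $O_\theta$ acts only on $A$ and its copy, and $O_{\pi/2}=O'$. The function $F(\theta)=\langle\Phi,O_\theta\Phi\rangle$ therefore interpolates between ${\rm Tr}\,\rho_AO$ and ${\rm Tr}\,\sigma_AO$. Its derivative is $F'=2\,{\rm Re}\langle\Phi,O_\theta X\Phi\rangle$.

Since $a_m'\Phi=0$, we have

$$
\langle\Phi,O_\theta X\Phi\rangle=-\sum_m\langle\Phi,[O_\theta,a_m'^\dagger]\,a_m\Phi\rangle .
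$$

By Eq. (B1), this equals

$$
i\sum_j\big\langle\Phi,\big([O_\theta,p_j']\,q_j^+-[O_\theta,q_j']\,p_j^+\big)\Phi\big\rangle .
$$

Only sites $j\in A$ contribute. Since $\Phi$ is a product vector,

$$
|\langle\Phi,[O_\theta,p_j']\,q_j^+\Phi\rangle|\le2\|p_jG\|\,\|q_j^+\Psi\|,
$$

and the other term is bounded in the same way. Integrate over $0\le\theta\le\pi/2$ and maximize over $O$. $\square$

## Appendix C: Proof of Theorem 1

### 1. Size of the nonlinear terms

Put $\mu=T^{3+d/z}/s$, so that $\delta=T\mu$, and write $\Psi=\Psi(t)$. Lemma 1, Eq. (A3) and Hölder's inequality give, for $i\ne j$,

$$
\|Y_in_j\Psi\|+\|Z_in_j\Psi\|\le Cs\mu.\tag{C1}
$$

On the spin space, $(Y+iZ)/\sqrt2=\sqrt{1-n/2s}\;b$, where $b=(q+ip)/\sqrt2$. Since $1-\sqrt{1-x}\le x$ on $[0,1]$, Lemma 1 also gives

$$
\|(q_j-Y_j)\Psi\|+\|(p_j-Z_j)\Psi\|\le C\mu.\tag{C2}
$$

For a family of vectors $x=(x_j)$, define $\|x\|_*^2=N^{-1}\sum_j\|x_j\|^2$. A function $\varphi(\omega)$ acts on such families with norm at most $\sup|\varphi|$, the supremum being taken over $[0,\sqrt2]$. For a translation-covariant family, $\|x_j\|=\|x\|_*$ for every $j$.

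Equation (C1) gives $\|F^Y\Psi\|_*\le C\mu$. For $F^Z$ we can gain a factor of $\omega$. The current $I_{ij}=(Y_in_j-n_iY_j)/s$ is antisymmetric, and

$$
\tfrac12\sum_{ij}K_{ij}\|x_i-x_j\|^2=N\|\omega x\|_*^2 .
$$

Therefore, by Cauchy–Schwarz,

$$
\frac1N\Big|\sum_i\langle x_i,F_i^Z\Psi\rangle\Big|=\frac1{2N}\Big|\sum_{ij}K_{ij}\langle x_i-x_j,I_{ij}\Psi\rangle\Big|\le C\mu\,\|\omega x\|_* .
$$

By duality,

$$
\|\varphi(\omega)F^Z\Psi\|_*\le C\mu\,\sup|\omega\varphi|.\tag{C3}
$$

### 2. Approximate annihilation

The state $G(t)$ is annihilated by $a=e^{-iH_2t}b\,e^{iH_2t}=fq+hp$, where

$$
f=\frac{\cos\omega t+i\omega\sin\omega t}{\sqrt2},\qquad h=\frac{i\cos\omega t-\omega^{-1}\sin\omega t}{\sqrt2}.
$$

These multipliers satisfy $|f|+|\omega h|\le C$ and $|h|\le CT$. They also satisfy $\partial_tf=\omega^2h$ and $\partial_th=-f$.

Define the spin analogue $\tilde a=fY+hZ$. It annihilates $\Psi(0)$ at $t=0$. By Eq. (A2), the linear terms cancel in its time derivative:

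$$
\frac d{dt}\big[e^{iHt}\,\tilde a\,\Psi(t)\big]=e^{iHt}(fF^Y+hF^Z)\Psi(t).
$$

By Eqs. (C1) and (C3), the right-hand side has norm at most $C\mu$. Hence $\|\tilde a\Psi\|_*\le CT\mu$. Equation (C2) gives $\|(a-\tilde a)\Psi\|_*\le CT\mu$ as well, so $\|a\Psi\|_*\le C\delta$.

Inverting the canonical transformation gives $q^+=i\bar h\,a$ and $p^+=-i\bar f\,a$. Thus

$$
\|q_j^+\Psi\|\le CT\delta,\qquad \|p_j^+\Psi\|\le C\delta,\qquad \|q_jG\|\le CT,\qquad \|p_jG\|\le C.\tag{C4}
$$

### 3. The three estimates

*Reduced states.* Equation (4) follows from Eq. (C4) and Lemma 2.

*Correlations.* Normal-order $p_ip_j$ with respect to the $a_m$. The contraction is $\langle p_ip_j\rangle_G$. Each of the four remaining terms has expectation at most $C\delta$, by Eq. (C4) and

$$
\|(p_j^+)^\dagger\Psi\|^2=\|p_j^+\Psi\|^2+\|p_jG\|^2\le C .
$$

In particular $\|p_j\Psi\|\le C$. Equation (C2) then lets us replace $p$ by $Z$ at a cost $C\mu$, which proves Eq. (3).

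*Entropy.* We use Lemma 15 of Ref. [19], specialized to $|A|$ oscillators. It states that if two states have mean occupation at most $\bar n$ per mode, and $\frac12\|\rho-\sigma\|_1\le\epsilon\le\frac12$, then their entropies differ by at most

$$
2\epsilon|A|\,g(\bar n/\epsilon)+h_2(\epsilon),
$$

where $h_2$ is the binary entropy.

Here $\bar n\le CT^2$, by Lemma 1 and Eq. (C4). Take $\epsilon=C|A|T\delta$, which is at least $T^2/s$. If $\epsilon\le1/2$, Eq. (5) follows from $g(x)\le1+\log(1+x)$ and $h_2(\epsilon)\le\epsilon\log(e/\epsilon)$. If $\epsilon>1/2$, it follows because both entropies lie between $0$ and $|A|g(CT^2)$, and $T^2\le s$. $\square$

## Appendix D: Scaling limit

### 1. Reduction to the infinite Gaussian system

Constants may now depend on $D$, $D'$ and $\tau$. The covariance of $G(t)$ has the symbol

$$
\Gamma=\tfrac12UU^T,\qquad U=\begin{pmatrix}\cos\omega t&\omega^{-1}\sin\omega t\\-\omega\sin\omega t&\cos\omega t\end{pmatrix}.
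$$

Its entries are entire functions of $K$, and the kernel of $K$ converges in $\ell^1$ as $L\to\infty$. At fixed $A$ and $t$, the covariance on $A$ and the entropy $E_A^{\rm LSW}$ therefore converge to their values on $\mathbb Z^d$.

In Theorems 2–4 we may take $T\le Cl$. By Theorem 1, replacing $\Psi$ by $G$ changes each normalized quantity by at most $C|A|T\delta\log(2+s)$. This tends to zero under condition (6). It thus suffices to treat $G$ on $\mathbb Z^d$.

We recall the properties of the dispersion relation [12]. In $\gamma_k=\sum_{r\ne0}e^{ik\cdot r}|r|^{-\alpha}$, write $|r|^{-\alpha}$ as a constant times $\int_0^\infty y^{\alpha/2-1}e^{-y|r|^2}dy$, and apply Poisson summation for $y<1$. The only term that is not real-analytic on the Brillouin zone is a positive multiple of

$$
\int_0^1y^{z-1}e^{-|k|^2/4y}\,dy=\Gamma(-z)\,(|k|^2/4)^z+\text{an entire function of }|k|^2 .
$$

Also, $\omega_k^2=1-\gamma_k/\gamma_0$ is positive for $k\ne0$. Hence $\omega_k$ is real-analytic away from $k=0$ and comparable to $|k|^z$ on the zone. As $k\to0$,

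$$
\omega_k\simeq c|k|^z,\qquad |v_k|\simeq cz|k|^{z-1},\qquad s_{\rm eq}(k)\simeq z\log(1/|k|).\tag{D1}
$$

### 2. Fluctuations: proof of Theorems 2 and 3

Let $P$ be the projection onto $\ell^2(A)$, and let $\phi_k(x)=1_A(x)e^{ik\cdot x}$.

**Lemma 3.** Fix $k$. Let $f_l^1,\dots,f_l^m$ be uniformly bounded, possibly matrix-valued, Fourier multipliers on $\mathbb Z^d$. Suppose that $f_l^j(k+\xi/l)\to f^j(\xi)$ for every $\xi\in\mathbb R^d$. Then

$$
l^{-d}\langle\phi_k,f_l^1Pf_l^2\cdots Pf_l^m\phi_k\rangle\to\langle1_D,f^1\,1_D\,f^2\cdots1_D\,f^m\,1_D\rangle_{L^2(\mathbb R^d)} .
$$

The same holds with different regions at the two ends.

*Proof.* Conjugate by $e^{ik\cdot x}$, and embed $\ell^2(\mathbb Z^d)$ isometrically in $L^2(\mathbb R^d)$ as step functions on cells of side $1/l$. Then $l^{-d/2}\phi_k$ becomes the indicator of a union of cells, and $P$ becomes multiplication by this indicator. Both converge strongly to $1_D$.

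The lattice multiplier becomes the restriction to step functions of the multiplier $f_l^j(k+\xi/l)$. The latter converges strongly to $f^j$ by dominated convergence. Products of uniformly bounded, strongly convergent operators converge strongly. $\square$

The correlation $\langle p_ip_j\rangle_G$ has the symbol

$$
\tfrac12(\cos^2\omega t+\omega^2\sin^2\omega t)=\tfrac14(1+\omega^2)+\tfrac14(1-\omega^2)\cos2\omega t .
$$

For $t=\tau l^z$, its value at $\xi/l$ tends to $\frac12\cos^2(c\tau|\xi|^z)$. Lemma 3 at $k=0$ gives Theorem 2.

For $t=\tau l$ and $k\ne0$,

$$
e^{\pm2i(\omega_{k+\xi/l}-\omega_k)t}\to e^{\pm2i\tau v_k\cdot\xi}.
$$

The limit is a translation by $\pm2\tau v_k$, whose expectation in $1_D$ is $\chi_D(2\tau v_k)$. Lemma 3 gives Theorem 3. $\square$

### 3. Entanglement: proof of Theorem 4

Let $\Omega=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$. The matrix $Pi\Gamma\Omega P$ on $A$ has eigenvalues $\pm\nu_j$, with $\nu_j\ge1/2$ and $j=1,\dots,|A|$. The entropy is $E_A^{\rm LSW}=\sum_jg(\nu_j-\frac12)$.

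The symbol $\Gamma$ is not bounded uniformly in $t$, so we introduce an infrared cutoff $\kappa$. Let $U^\kappa$ equal $U$ for $|k|>\kappa$ and the identity otherwise. It is real, even in $k$ and symplectic, so it defines another Gaussian state. We mark the quantities of this state with $\kappa$.

*Step 1: fixed cutoff.* Direct multiplication gives, for $k\ne0$,

$$
i\Gamma\Omega=R\begin{pmatrix}\nu&\beta e^{-2i\omega t}\\-\beta e^{2i\omega t}&-\nu\end{pmatrix}R^{-1},\qquad R=\begin{pmatrix}1&1\\-i\omega&i\omega\end{pmatrix}.
$$

Here $\nu=(\omega^{-1}+\omega)/4=\bar n_k+\frac12$ and $\beta=(\omega^{-1}-\omega)/4$, so that $\nu^2-\beta^2=\frac14$.

Since $P=\int_k|\phi_k\rangle\langle\phi_k|$, we have for every integer $m\ge1$

$$
2\sum_j(\nu_j^\kappa)^{2m}=\int_k{\rm tr}\,\langle\phi_k,(i\Gamma^\kappa\Omega P)^{2m}\phi_k\rangle ,
$$

where ${\rm tr}$ is the $2\times2$ trace.

Fix $|k|>\kappa$. Under this trace we may conjugate all factors by the constant matrix $R(k)\,{\rm diag}(e^{-i\omega_kt},e^{i\omega_kt})$. This matrix and its inverse are bounded uniformly in $t$. Lemma 3 then applies, with limiting operator

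$$
\begin{pmatrix}\nu&\beta\,\mathcal T^{-1}\\-\beta\,\mathcal T&-\nu\end{pmatrix},\qquad \mathcal T=e^{2i\tau v_k\cdot\xi},
$$

where $\nu$ and $\beta$ are evaluated at $k$. This operator couples each point in one component to a single partner in the other, displaced by $\pm2\tau v_k$.

After compression to $D$ there are two cases. If the partner also lies in $D$, the pair forms a $2\times2$ block whose square is $1/4$. Otherwise the point is isolated, with eigenvalue $\pm\nu$. In each component, the first case occupies a volume $\chi=\chi_D(2\tau v_k)$. The integrand divided by $2l^d$ therefore tends to

$$
\chi\,2^{-2m}+(1-\chi)\,\nu^{2m}.
$$

For $|k|<\kappa$, the limiting operator is $i\Omega/2$, and the same ratio tends to $2^{-2m}$.

Dominated convergence now gives the limit of every even moment of the $\nu_j^\kappa$. These eigenvalues are bounded uniformly in $l$. We may therefore approximate $g(\nu-\frac12)$, which vanishes at $\nu=\frac12$, uniformly by even polynomials. The result is

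$$
l^{-d}E_A^\kappa\to\int_{|k|>\kappa}s_{\rm eq}(k)\,[1-\chi_D(2\tau v_k)].\tag{D2}
$$

*Step 2: infrared modes.* Let $U_1,U_2$ be the rows of $U$. The finite-rank Hermitian operator

$$
\Theta=\tfrac i2U^\dagger P\Omega PU=\tfrac i2\big(U_1^\dagger PU_2-U_2^\dagger PU_1\big)
$$

has the same nonzero eigenvalues $\pm\nu_j$, by cyclicity. Each term contains only one factor of the singular row $U_1$.

Lidskii's inequality [20] bounds the $\ell^1$ distance between the ordered spectra of two Hermitian matrices by their trace-norm distance. Using $\|U_2\|\le\sqrt2$ and $\|U_1^\kappa\|\le C\kappa^{-z}$, we obtain

$$
\sum_j|\nu_j-\nu_j^\kappa|\le\|\Theta-\Theta^\kappa\|_1\le C\|P(U_1-U_1^\kappa)\|_1+C\kappa^{-z}\|P(U_2-U_2^\kappa)\|_1.\tag{D3}
$$

Tile the Brillouin zone by cubes $\Delta$ of side $2\pi/\lceil l\rceil$. Every multiplier $f$ satisfies an estimate of Birman–Solomyak type [21]:

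$$
\|Pf\|_1\le Cl^{d/2}\sum_\Delta\|f\|_{L^2(\Delta)}.\tag{D4}
$$

To prove it, take the kernel $1_A(x)e^{ik\cdot x}f(k)$ on a cube centered at $k_0$, and expand $e^{i(k-k_0)\cdot x}$ in monomials. Each monomial gives a rank-one operator. Since $|k-k_0||x|\le C$, their norms sum to at most $C|A|^{1/2}\|f\|_{L^2(\Delta)}$.

Both differences in Eq. (D3) are supported in $|k|\le\kappa$. The second is bounded, so for large $l$ its term is at most $Cl^d\kappa^{d-z}$.

The first difference is bounded by $C\min(t,|k|^{-z})$. On the boundedly many cubes within distance $1/l$ of the origin, use $\min(t,|k|^{-z})^2\le t|k|^{-z}$. These cubes contribute at most $Cl^{(1+z)/2}=o(l^d)$ to Eq. (D4). The other cubes contribute at most $Cl^d\kappa^{d-z}$. Therefore

$$
\limsup_{l\to\infty}\,l^{-d}\sum_j|\nu_j-\nu_j^\kappa|\le C\kappa^{d-z}.
$$

The function $g$ is increasing and concave with $g(0)=0$, so $|g(x)-g(y)|\le g(|x-y|)$. Jensen's inequality then gives

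$$
\limsup_{l\to\infty}\,l^{-d}\,|E_A^{\rm LSW}-E_A^\kappa|\le g(C\kappa^{d-z}).
$$

Finally let $\kappa\to0$ here and in Eq. (D2), using $z<d$ and the integrability of $s_{\rm eq}$. This proves Eq. (10). $\square$

### 4. Cubic regions and short times

Put $x_a=2\tau|v_{k,a}|$. For a cube,

$$
\min(1,\max_ax_a)\le1-\prod_a(1-x_a)_+\le\sum_ax_a .
$$

The first inequality is strict when all $x_a<1$ and at least two are nonzero. For $d\ge2$, analyticity shows that this holds almost everywhere near the maximum of $\omega$, and that $s_{\rm eq}>0$ almost everywhere. The conjecture of Ref. [1] therefore strictly underestimates the entropy of a cube.

The second inequality is an equality to first order in $\tau$. By Eq. (D1), $s_{\rm eq}(k)|v_k|$ is of order $|k|^{z-1}\log(1/|k|)$ near the origin, which is integrable for all $d\ge1$ and $z>0$. Dominated convergence gives Eq. (11).

In $d=1$,

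$$
\Gamma_E\tau-\mathcal E(\tau)=\int_ks_{\rm eq}(k)\,(2\tau|v_k|-1)_+ .
$$

Let $k_*=(2cz\tau)^{1/(1-z)}$. By Eq. (D1), as $\tau\to0$ this integral is asymptotic to

$$
\frac z\pi\log\frac1{k_*}\int_0^{k_*}\big[(k_*/k)^{1-z}-1\big]\,dk=\frac{1-z}\pi\,k_*\log\frac1{k_*}.
$$

Since $(1-z)\log(1/k_*)\simeq\log(1/\tau)$, this is Eq. (12).
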